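# Two-Step Metamagnetism of Correlated Electrons in Finite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a half-filled Hubbard model can have a first-order metamagnetic transition *inside* its antiferromagnetic phase, in every dimension $d\ge2$. The only interaction is the on-site repulsion $U$, and the easy axis arises from spin-dependent hopping. For large but finite $U$ and coordination number $Z$, the first-order line enters the ordered phase near $T=2T_0/\ln Z$ and ends there near $T_0=t^{*4}/U^3$. For electrons this scenario had been suggested by simulations in $d=\infty$.

---

In 1975 Kincaid and Cohen [1] analyzed the mean-field theory of an Ising antiferromagnet with a ferromagnetic coupling inside each sublattice. When this coupling is weak there is no tricritical point. The first-order line in the $H$–$T$ plane leaves the boundary of the paramagnet at a critical endpoint (CE). It continues between two antiferromagnetic phases of equal symmetry, AF$_{\rm I}$ and AF$_{\rm II}$, and stops at a bicritical endpoint (BCE). Anomalies measured in FeBr$_2$ [2] renewed the interest in this scenario.

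Fluctuations easily destroy the inner line. Simulations of three-dimensional spin-1/2 Ising metamagnets find an ordinary tricritical point [3]. Selke and coworkers recognized that a large coordination number favors AF$_{\rm II}$, but their models of FeBr$_2$ show only non-critical anomalies [4]. The line has been seen numerically in a classical spin-1 model in $d=3$ [5].

Held, Ulmke and Vollhardt [6] raised the question for electrons. They simulated the Hubbard model in $d=\infty$ with the moments constrained to the field axis, and found indications of two consecutive transitions. A later study [7] could not decide whether the first of these is a transition or an anomaly. It also found only second-order transitions at strong coupling on the Bethe and hypercubic lattices. Rigorous phase diagrams are known for Hubbard models with strongly spin-dependent hopping [8]. They concern perturbations of periodic ground states, whereas AF$_{\rm II}$ owes its order to entropy.

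Can hopping and on-site repulsion alone produce the inner line in two or three dimensions? We show that they can, by constructing a Hubbard model for which the line can be proved to exist. No constraint is imposed on the moments.

At each point $x\in\mathbb Z^d$ we place a cell of $n$ sites, with $n$ a multiple of $d$. Cells with even (odd) $\sum_\mu x_\mu$ form sublattice $A$ ($B$). The Hamiltonian is

$$
\hat H=-\sum_{ij\sigma}t^\sigma_{ij}\hat c^\dagger_{i\sigma}\hat c_{j\sigma}
+U\sum_i(\hat n_{i\uparrow}-\tfrac12)(\hat n_{i\downarrow}-\tfrac12)
-H\sum_i(\hat n_{i\uparrow}-\hat n_{i\downarrow}).\tag{1}
$$

Only nearest-neighbor cells are connected. The $n\times n$ blocks of the Hermitian matrices $t^\sigma$ between $x$ and $x+e_\mu$ are

$$
(t^\uparrow,t^\downarrow)=
\begin{cases}(t^*\overline{W}_\mu,\,0),&x\in A,\\ (0,\,t^*W_\mu),&x\in B,\end{cases}
\qquad W_\mu=\pi_\mu\otimes F.\tag{2}
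$$

Here $\pi_1,\dots,\pi_d$ project on the Fourier basis of $\mathbb C^d$, and $F$ is the unitary Fourier matrix of order $n/d$. Each site has $Z=2dn$ neighbors, and all non-zero amplitudes have modulus $t^*/\sqrt{dn}$. No bond carries both spin directions, so the leading exchange is of Ising type. We set $t^*=1$. As in a coined quantum walk, $\pi_\mu\pi_\nu=\delta_{\mu\nu}\pi_\mu$ implies $(t^\sigma)^2=1$.

We measure temperature and field by $b$ and $\lambda$:

$$
T_0=\frac1{U^3},\qquad b=\frac{4T_0}{T},\qquad H=\frac1U+T_0-\frac{\lambda T}{2},\qquad z=e^{\lambda-b/2}.
$$

Thus $\lambda$ *decreases* as the field grows. A staggered field replaces $\lambda$ by $\lambda\pm\lambda'$ on $A$ and $B$. Let $P(\lambda,\lambda')$ be the thermodynamic limit of $\ln{\rm Tr}\,e^{-\hat H/T}$ per cell, with energies counted from the fully polarized state. It is convex, and the uniform and spontaneous staggered magnetizations are

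$$
m=1-\frac2n\,\partial_\lambda P(\lambda,0),\qquad m_{st}=\frac2n\,\partial_{\lambda'}P(\lambda,0^+).
$$

Let $\Delta(b)$ be the largest root of $\Delta=\tanh(b\Delta/4)$.

**Theorem.** *Let $d\ge2$ and let $\varepsilon>0$ be small. For every $n\ge n_0(d,\varepsilon)$ and $M\ge10\ln n$ there is a $U_0$ such that the following holds for $U\ge U_0$, $\varepsilon\le b\le M$ and $|\lambda|\le M$.*

*(a) For $b\ge4+\varepsilon$ there is a first-order transition on a continuous line $\lambda_1(b)\in(-\varepsilon,\varepsilon)$. Both $1-m$ and $m_{st}$ lie within $\varepsilon$ of $(1+\Delta)/2$ just above $\lambda_1$, and within $\varepsilon$ of $(1-\Delta)/2$ just below it.*

*(b) If $nz\ge(\ln n)^2$, then $m_{st}>0$. If $nze^b\le c_d$, a positive constant depending only on $d$, then $m_{st}=0$.*

*(c) If $b\ge(2+\varepsilon)\ln n$, then $m_{st}\ge1-\varepsilon$ for $\lambda_1<\lambda\le1$, and $m_{st}=0$ for $-1\le\lambda<\lambda_1$.*

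*(d) In the range $b,|\lambda|\le1/\varepsilon$, $m$ is continuous in $\lambda$ wherever $b\le4-\varepsilon$ or $|\lambda|\ge\varepsilon$.*

*These statements survive small changes of the phases of the entries of $W_\mu$. The allowed size of the changes is independent of $U$.*

For $b\le(2-\varepsilon)\ln n$, part (b) gives $m_{st}>0$ on *both* sides of the line. With $T_{BCE}=T_0$ and $T_{CE}=2T_0/\ln n$, and up to relative margins of order $\varepsilon$, an increasing field therefore has the following effect.

| Temperature | Near $H=1/U+T_0$ |
|---|---|
| $T<T_{CE}$ | jump from AF$_{\rm I}$ to the paramagnet |
| $T_{CE}<T<T_{BCE}$ | jump from AF$_{\rm I}$ to AF$_{\rm II}$; the order vanishes at a higher field |
| $T>T_{BCE}$ | no jump; the order vanishes at a higher field |

Unless stated otherwise, distance and connectedness refer to the maximum norm on cells. We use two standard results.

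*Cluster expansion* [9]. Let connected sets $Y$ (polymers) have weights of modulus at most $\theta^{|Y|}$, with $\theta$ small. The logarithm of the sum over non-touching polymers is then a sum over connected sets $X$. The term for $X$ is bounded by $(C\theta)^{|X|}$ and is an analytic function of the weights of the polymers in $X$.

*Dobrushin's criterion* [10]. Let $c_{xy}$ be the Lipschitz constant, in Wasserstein distance, of the conditional law at $x$ with respect to the variable at $y$. If $\sup_x\sum_yc_{xy}<1$, the Gibbs measure is unique. The pressure is then differentiable along differentiable families of absolutely summable periodic interactions.

**1. Strong coupling:** We first map (1) exactly onto a gas of reversed spins. Let $N_x\in\{0,\dots,n\}$ be their number in cell $x$. Call a configuration *admissible* if no two nearest-neighbor cells are both occupied.

**Lemma 1.** *Fix $n$, $M$ and $\vartheta>0$. For large $U$, $P$ is the pressure of the admissible configurations with weight*

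$$
\prod_x\binom n{N_x}\big(ze^{\pm\lambda'}\big)^{N_x}
\exp\Big[\frac b{2d^2n}\sum_{x,\mu,\nu}N_xN_{x+e_\mu+e_\nu}-\sum_X\Phi_X(N)\Big].\tag{3}
$$

*Here $X$ is connected, and $\Phi_X$ is real, depends only on the cells of $X$, and is analytic in $\lambda,\lambda'$ for $|\lambda|,|\lambda'|\le M+1$. It and its first derivatives are bounded by $\vartheta^{|X|}$. The family $\Phi$ is invariant under even translations, and under all translations if $\lambda'=0$.*

*Proof.* In this proof constants may depend on $n$, $M$ and $\varepsilon$. Introduce two types of particles, $\hat a_{i1}=\hat c_{i\downarrow}$ and $\hat a_{i2}=\pm\hat c^\dagger_{i\uparrow}$, with the sign of the sublattice. Then

$$
\hat H=\hat K+U\hat Q+H\hat N,\qquad \hat Q=\tfrac12\sum_i(\hat n_{i1}-\hat n_{i2})^2,
$$

where $\hat K$ is the hopping and $\hat N$ the particle number. A reversed spin is an on-site pair, with occupation $\hat\eta_i=\hat n_{i1}\hat n_{i2}$. Both types hop with the matrices $W_\mu$. A unit translation combined with the exchange of types is therefore a symmetry. It enforces half filling and makes $P$ even in $\lambda'$.

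We apply the strong-coupling transformation [11] in its rigorous form [8]. There is an anti-Hermitian $\hat S$, a sum of finite-range terms respecting these symmetries, such that

$$
e^{\hat S}(\hat K+U\hat Q)e^{-\hat S}=U\hat Q+\sum_{j\ge1}U^{1-j}\hat D_j .
$$

The local terms of $\hat D_j$ consist of $j$ hops on a connected set of bonds, and their total norm per cell is at most $C^j$. For $j\le4$ they commute with $\hat Q$. On the subspace $\hat Q=0$, with projector $\hat\Pi$, one has $\hat D_1=\hat D_3=0$ and

$$
\begin{aligned}
\hat D_2&=-\hat\Pi\hat K^2\hat\Pi=-2\sum_i\hat\eta_i+\frac2{dn}\sum_{\langle ij\rangle}\hat\eta_i\hat\eta_j,\\
\hat D_4&=\hat D_2^2-\hat\Pi\hat K^2\,\frac{1-\hat\Pi}{\hat Q}\,\hat K^2\hat\Pi .
\end{aligned}\tag{4}
$$

*Diagonal elements.* Let $|I\rangle$ be an admissible state with pairs on the sites of $I$. Since $(t^\sigma)^2=1$,

$$
\hat K^2|I\rangle=2|I|\,|I\rangle+2\sum|\text{two particles displaced}\rangle .
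$$

The sum runs over unordered choices of two particles, and displacing a particle means applying its hopping matrix to its orbital. The displaced orbitals are orthonormal and vanish on $I$. Hence the states in the sum are normalized and have no occupation basis state in common.

In $|I|$ of these states both particles come from the same site. They land in different cells, so $Q=1$. The other $2|I|(|I|-1)$ states have $Q=2$, except when a particle of type 1 from $i$ and one of type 2 from $k$ land on the same site. This event gives $Q=1$ and has probability $q_{ik}=\sum_j|t^\downarrow_{ij}|^2|t^\uparrow_{kj}|^2$. Thus

$$
\begin{aligned}
\langle I|\hat D_4|I\rangle&=4|I|^2-4\Big[|I|+|I|(|I|-1)+\tfrac12\sum_{i\ne k\in I}q_{ik}\Big]\\
&=-\frac2{d^2n}\sum_{x,\mu,\nu}N_xN_{x+e_\mu+e_\nu}.
\end{aligned}\tag{5}
$$

*Off-diagonal elements.* These vanish between admissible states. A process that returns to $Q=0$ touches each site an even number of times, so its four hops form a closed walk. A site touched by only one type keeps its occupation. A change thus requires a four-cycle that carries both types.

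The type of a bond alternates between successive layers $\sum_\mu x_\mu=l$, so such a cycle visits the layers $l,l+1,l,l-1$. It moves a pair between its two corners $i,k$ in layer $l$, through two empty sites. Summed over these two sites, its amplitude is proportional to $[(t^\downarrow)^2]_{ki}[(t^\uparrow)^2]_{ik}=0$.

*The remainder.* Write the transformed Hamiltonian as $\hat G+\hat H_{cl}+\sum_\alpha\hat V_\alpha$, where

$$
\hat G=U\hat Q+\frac2{dnU}\sum_{\langle ij\rangle}\hat\eta_i\hat\eta_j .
$$

The operator $\hat H_{cl}$ is the sum of $-T\sum_i(\ln z\pm\lambda')\hat\eta_i$ and $U^{-3}$ times (5), with $N_x=\sum_{i\in x}\hat\eta_i$. On admissible states it gives (3) without $\Phi$. Let $\hat G_X$ be the part of $\hat G$ inside $X$. The $\hat V_\alpha$ are even operators with connected supports $X_\alpha$, and they are of three kinds.

(i) Finite-range terms bounded by a constant times the part of $\hat Q$ in $X_\alpha$.

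(ii) Fourth-order terms that vanish between states admissible on $X_\alpha$. To see this, expand the difference of $\hat D_4$ and (5) in normal-ordered products of pair operators. The difference vanishes between admissible states. By induction on the degree, each product that occurs must create, or annihilate, two pairs in neighboring cells.

(iii) Terms of order $U^{1-j}$ with $j\ge5$, which we group by $j$ and by support. They include the corrections from transforming the staggered field.

On states that are not admissible on $X$ we have $\hat G_X\ge c/U$. Also $T\ge c/U^3$. The Schwarz inequality therefore gives, for kinds (i) and (ii),

$$
|\langle\psi|\hat V_\alpha|\psi\rangle|\le\frac CU\,\langle\psi|\hat G_{X_\alpha}+T|\psi\rangle .
$$

Put $r_\alpha=U^{1/2}$ for these terms and $r_\alpha=U^{j/10}$ for kind (iii). For any family $\mathcal A$ of terms with total support $X$, and complex numbers $|\zeta_\alpha|\le r_\alpha$,

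$$
{\rm Re}\sum_{\alpha\in\mathcal A}\zeta_\alpha\hat V_\alpha\ge-\hat G_X-T|X|.\tag{6}
$$

We now use an analyticity argument of Yarotsky [12]. By inclusion–exclusion, the Boltzmann operator is a sum over $\mathcal A$. Each summand is the mixed difference, between $\zeta_\alpha=1$ and $\zeta_\alpha=0$, of

$$
\exp\Big[-\Big(\hat G+\hat H_{cl}+\sum_{\alpha\in\mathcal A}\zeta_\alpha\hat V_\alpha\Big)\Big/T\Big].
$$

Fix the occupation numbers outside $X$, which this operator conserves. Let $D$ consist of the cells outside $X$ that contain an unpaired particle, or a pair adjacent to another pair outside $X$. Emptying $X\cup D$ leaves an admissible configuration $\eta$.

Divide the trace over $X$ by the classical weight of $\eta$. The result factorizes over the components $Y$ of the 2-neighborhood of $X\cup D$, and each factor depends on $\eta$ only in $Y$. By (6) and Cauchy's estimate, the result is bounded by

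$$
C^{|X\cup D|}\,e^{-cU^2|D|}\prod_{\alpha\in\mathcal A}(r_\alpha-1)^{-1},
$$

and the same holds for each factor.

We have $r_\alpha\ge U^{c|X_\alpha|}$, and $\sum_{\alpha:X_\alpha\ni x}r_\alpha^{-1/2}\to0$ as $U\to\infty$. Summing at fixed $\eta$ and $Y$ thus gives polymer weights bounded by $(CU^{-c})^{|Y|}$. Polymers are disjoint, so their weights can be averaged separately over the positions of the pairs at given $N_x$. The cluster expansion then yields $\Phi$.

All bounds hold for complex $\lambda,\lambda'$ within distance 1 of the real range, which gives the bounds on derivatives. ∎

Changing the phases in $W_\mu$ by at most $\varphi$ leaves the symmetry and the formula for $\hat D_2$ intact. It adds finite-range terms of norm $C\varphi T$, for which we take $r_\alpha=\varphi^{-1/2}$. Lemma 1 thus holds for small $\varphi$, uniformly in large $U$. The rest of the proof uses only this lemma, so the last sentence of the theorem will follow.

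From now on constants are independent of $n$ and $U$, and $\vartheta$ is chosen last.

**2. Order and disorder:** Suppose that at $\lambda'=0$ some boundary condition gives mean densities $\rho_A,\rho_B$ of $N_x/n$ in large boxes. Jensen's inequality applied to (3) gives

$$
\begin{aligned}
\frac2n\big[P(\lambda+\alpha,\alpha')-P(\lambda,0)\big]\ge{}&\alpha(\rho_A+\rho_B)+\alpha'(\rho_A-\rho_B)\\
&-\frac{C\vartheta}n(|\alpha|+|\alpha'|).
\end{aligned}\tag{7}
$$

Moreover $P(\lambda,\alpha)\le P(\lambda+\alpha,0)$ for $\alpha>0$, so that $m_{st}\le1-m$.

To prove order we adapt the shift argument of Dobrushin [13]. Outside a box let the $A$ cells be occupied and the $B$ cells empty. Suppose a $B$ cell $y$ is occupied. Take all occupied $B$ cells linked to $y$ by steps of $\ell^1$-length 2. Add their nearest neighbors and fill all holes, in the nearest-neighbor sense.

Call the resulting set $\Omega$, and let $\ell$ be the number of bonds of $\mathbb Z^d$ that leave it. Each such bond joins an empty $A$ cell inside to an empty $B$ cell outside. There are at most $C^\ell$ possible sets $\Omega$.

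Choose a unit vector $e$ for which $\Omega'=\{x\in\Omega:x-e\notin\Omega\}$ has at least $\ell/2d$ cells, and shift the contents of $\Omega$ by $e$. Occupied cells inside and outside were at $\ell^1$-distance at least 3. Hence the result is admissible and no attraction is lost.

The cells of $\Omega'$ belong to $A$, and all their neighbors are now empty. Indeed, if $x'\in\Omega$ neighbors $x\in\Omega'$, then $x'-e$ neighbors the outside cell $x-e$, so no pair arrives at $x'$. The cells of $\Omega'$ can therefore be filled freely, which gains a factor of at least $(1+z)^n$ each.

The sum of the $\Phi_X$ changes by at most $C\vartheta\ell$, and the original configuration can be recovered from $\Omega$ and the new one. For $nz\ge(\ln n)^2$ we obtain

$$
{\rm Prob}(N_y>0)\le\sum_{\ell\ge2d}C^\ell(1+z)^{-n\ell/2d}\le n^{-2}.
$$

An $A$ cell with empty neighbors has mean occupation at least $e^{-C\vartheta}nz/(1+z)$. Hence $\rho_A-\rho_B\ge1/n$, and (7) gives $m_{st}>0$.

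If instead $nze^b$ is small, the conditional probability that a cell is occupied is at most $Cnze^b$. Dobrushin's criterion then holds in the discrete metric. So $P$ is differentiable and even in $\lambda'$, and $m_{st}=0$. This proves (b).

**3. Contours:** No symmetry relates the two sides of the first-order line. We use Pirogov–Sinai theory with restricted ensembles [14] and with Zahradník's truncation [15]. Contour weights that depend on boundary values, and relaxation within a boundary layer, are ideas taken from Ref. [16]. One of our ensembles itself changes from disorder to order near the CE. We therefore estimate surface terms by an entropy inequality, which needs no decay of correlations.

Put $\rho_x=N_x/n$. Up to a constant, the weight (3) without $\Phi$ equals $\exp\sum_x(-Lh_x+u_x)$, where

$$
h_x=\tfrac12\big[f(\rho_x+\rho_{x+e_1})-\min f\big]+J\sum_{\mu,\nu}(\rho_x-\rho_{x+e_\mu+e_\nu})^2\ge0.\tag{8}
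$$

Here $u_x$ depends on the cells of $x+[0,2]^d$, and $|u_x|\le L_0$. We have used $f(0)=0$ and admissibility. Two choices are needed.

(I) Let $(b,\lambda_0)$ range over a compact set on which the absolute minima of

$$
f(\rho)=\rho\ln\rho+(1-\rho)\ln(1-\rho)+\tfrac b2\rho(1-\rho)-\lambda_0\rho
$$

are non-degenerate and constant in number. Let $|\lambda-\lambda_0|,|\lambda'|\le n^{-1/2}$. By Stirling's formula we may take $L=n$, $J=b/4d^2$ and $L_0=C\sqrt n$. We move the values of $\rho_x$ closest to the minima onto the minima, and absorb the resulting $O(1)$ change in $u_x$.

(II) Let $b\ge b_0$ and $|\lambda|,|\lambda'|\le2$. Take $f=\rho(1-\rho)/2$, $L=bn$, $J=1/4d^2$ and $L_0=Cn$.

The ratio $L/L_0$ is made large through $n$ in (I) and through $b_0$ in (II). The symbols $o(1)$ and $o(L)$ refer to this limit and are uniform in the other parameters.

The configurations with all $h_x=0$ equal a minimum point of $f$ on one sublattice and vanish on the other. We call them *ideal* and denote them by $\rho^s$. In (II) there are three: empty, $A$ full, and $B$ full. For a small fixed $\delta$, let $\mathcal R_s$ be the set of admissible configurations that are everywhere within $\delta$ of $\rho^s$.

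To include $\Phi$, write $e^{-\Phi_X}=e^{-2\vartheta^{|X|}}(1+g_X)$ and expand the product. This decorates the configuration with sets $X$, called *marks*, of positive weight $g_X\le4\vartheta^{|X|}$. We take $\vartheta$ so small that the families of marks with a given union $D$ have total weight at most $e^{-L|D|}$.

A cell is *$s$-good* if it is unmarked and all cells within distance 2 are within $\delta$ of $\rho^s$. It is *bad* if it is good for no $s$. Adjacent good cells have the same label $s$. If $h_y=0$ for all $|y-x|\le2$, the configuration is ideal on this cube. By compactness there is thus a $c>0$ with

$$
\sum_{|y-x|\le2}h_y\ge c\qquad\text{for every unmarked bad cell }x.\tag{9}
$$

The *depth* of a cell in a finite set $V$ is its distance from the complement. Let $\partial V$ be the cells of depth 1, and $V^\circ$ those of depth greater than 2. Let $E_V$ be the sum of the $h_x$ that involve $V^\circ$. For $\omega\in\mathcal R_s$, let $E_s(V|\omega)$ be the minimum of $E_V$ over the configurations in $\mathcal R_s$ that equal $\omega$ off $V^\circ$.

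**Lemma 2.** *Let an admissible $\rho$ be within $\delta$ of $\rho^s$ at depths up to $4k+2$, with $k\ge10$. Then there are admissible configurations $\rho^{out}$ and $\rho^{in}$ with the same property, such that*

- *$\rho^{out}$ equals $\rho$ off $V^\circ$ and equals $\rho^s$ at depths greater than $2k-2$;*
- *$\rho^{in}$ equals $\rho^s$ at depths up to $2k+2$ and equals $\rho$ at depths greater than $4k$;*
- *with constants $C$ and $\kappa<1$,*

$$
E_V(\rho^{out})+E_V(\rho^{in})\le E_V(\rho)+Ck^d(\kappa^k+L_0/L)\,|\partial V|.\tag{10}
$$

*Proof.* Sweep repeatedly through the cells of depth $3,\dots,4k$, minimizing the energy in one cell at a time. Cells forced to be empty stay empty. Let $\bar\rho$ be the mean of the $2d^2$ values $\rho_{x\pm(e_\mu+e_\nu)}$.

In (II) the energy of a cell is $(\frac12-\bar\rho)\rho_x$ plus a constant, so one sweep makes these cells ideal.

In (I) the energy is convex in $\rho_x$, with its minimum at the solution $v$ of

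$$
\ln\frac v{1-v}=\lambda_0-\frac b2+b\bar\rho .
$$

The derivative $dv/d\bar\rho=bv(1-v)$ is at most some $\kappa<1$ within distance $\delta$ of a non-degenerate minimum of $f$. After $k-2$ sweeps, the cells of depth $2k-3,\dots,2k+4$ are therefore within $\kappa^{k-2}\delta+O(1/n)$ of ideal.

Now replace the appropriate cells by ideal values to form $\rho^{out}$ and $\rho^{in}$. Only the terms straddling the cuts are new, and these have nearly ideal arguments. Since $h_x\ge0$, (10) follows. ∎

Any $\rho^{out}$ can be glued to any $\rho^{in}$, and their energies then add.

Let $r=4k+4$ and $c_1=\min(1,5^{-d}c)/(2r+1)^d$. Fix $k$ so large that $Ck^d\kappa^k\le c_1/2$ in (10), and set $\tau=c_1L/8$.

A *contour* $\gamma$ is a component $\Gamma$ of the $r$-neighborhood of the bad cells, together with labels. Each component of the complement of $\Gamma$ has a connected boundary, and hence a well-defined label there [17]. Let $V(\gamma)$ be the union of $\Gamma$ and the finite components, which form its interior. If the exterior label is $s$, all cells of depth at most $r$ in $V(\gamma)$ are $s$-good. At most $C^j$ contours with $|\Gamma|=j$ contain a given cell.

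Let $\mathcal Z_s(V|\omega)$ be the partition function with values $\omega\in\mathcal R_s$ off $V^\circ$, and with every $V(\gamma)$ at distance greater than 1 from the complement of $V$. Only terms involving $V^\circ$ enter the weight.

For a contour with exterior label $s$, let $\mathcal Z^\gamma(\omega)$ be the sum over $V(\gamma)^\circ$ with $\gamma$ present. Let $\mathcal Z^\gamma_0(\omega)$ be the same sum over configurations whose contours all lie in the interior and do not touch $\Gamma$. The ratio $w(\gamma|\omega)=\mathcal Z^\gamma/\mathcal Z^\gamma_0$ depends only on the cells of $V(\gamma)\setminus V(\gamma)^\circ$.

Substitute $\mathcal Z^\gamma=w\mathcal Z_0^\gamma$ for the outermost contours and repeat inside them. This gives

$$
\mathcal Z_s(V|\omega)=\sum_{\rho\in\mathcal R_s}e^{-LE_V(\rho)+\sum u_x}\sum_{\{\gamma\}}\prod_\gamma w(\gamma|\rho).\tag{11}
$$

Here $\rho=\omega$ off $V^\circ$, and the contours are non-touching and have exterior label $s$.

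Define $\mathcal Z'_s$ by replacing $w$ with $\min(w,e^{-\tau|\Gamma|})$. By the cluster expansion, the contour sum then becomes an interaction $\Psi$ on $\mathcal R_s$ with

$$
\sum_{X\ni x}e^{|X|}\|\Psi_X\|\le e^{-\tau/2}.
$$

Forbidding the contours whose $V(\gamma)$ touches a given set changes $\ln\mathcal Z_s'$ by at most the size of that set. Let $p_s$ be the pressure of this truncated model. It is continuous in $\lambda,\lambda'$, and $|p_s|\le CL_0$.

**Lemma 3.** *There is a $\sigma=o(L)$ such that, for all $V$ and all $\omega\in\mathcal R_s$,*

$$
\big|\ln\mathcal Z'_s(V|\omega)+LE_s(V|\omega)-p_s|V|\big|\le\sigma|\partial V|.\tag{12}
$$

*Proof.* We first reduce to $\omega=\rho^s$, using Lemma 2 with another integer $k'$. The map $\rho\mapsto\rho^{in}$ alters at most $Ck'^d|\partial V|$ cells. The logarithm of its multiplicity, and the changes of $u$ and $\Psi$, are therefore $O(L_0k'^d|\partial V|)$. It lowers the energy by at least $E_s(V|\omega)$, up to the error in (10).

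Conversely, take a configuration with ideal boundary values. Glue its inner part to the outer part of the minimizer for $\omega$. This raises the energy by at most $E_s(V|\omega)$, up to twice that error, and obeys the same bounds on multiplicity, $u$ and $\Psi$. Letting $k'$ grow slowly, we get

$$
\ln\mathcal Z'_s(V|\omega)+LE_s(V|\omega)=\ln\mathcal Z'_s(V|\rho^s)+o(L)|\partial V|.\tag{13}
$$

Now take a Gibbs measure $\langle\cdot\rangle$ of the truncated model that is invariant under even translations. Its entropy and total energy per cell obey $p_s=\bar S-\bar E$. It follows that $L\langle h_x\rangle\le CL_0$, and hence $\langle|\rho_x-\rho^s_x|\rangle=o(1)$. So $h_x$ has mean $o(1)$ even when some of its arguments are replaced by ideal values. In particular, $\langle E_s(V|\omega)\rangle=o(1)|\partial V|$.

The Gibbs variational inequality and the Gibbs property give, respectively,

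$$
\begin{aligned}
\ln\mathcal Z_s'(V|\rho^s)&\ge S(V^\circ)-\bar E|V|-o(L)|\partial V|,\\
\langle\ln\mathcal Z'_s(V|\omega)\rangle&=S(V^\circ|\text{rest})-\bar E|V|+O(L_0)|\partial V|.
\end{aligned}
$$

For any union $Y$ of dimers $\{x,x+e_1\}$ with $x\in A$, the chain rule for entropy in lexicographic order gives

$$
S(Y|\text{rest})\le\bar S|Y|\le S(Y).
$$

The set $V^\circ$ differs from such a union by $O(|\partial V|)$ cells. Together with (13) this proves both sides of (12). ∎

Put $p=\max_sp_s$ and $a_s=p-p_s$.

**Lemma 4.** *For all $s$, $V$, $\omega\in\mathcal R_s$, and all contours with exterior label $s$,*

$$
\ln\mathcal Z_s(V|\omega)\le p|V|-LE_s(V|\omega)+\sigma|\partial V|,\tag{14}
$$

$$
w(\gamma|\omega)\le e^{a_s|V(\gamma)|-2\tau|\Gamma|}.\tag{15}
$$

*Proof.* We use induction on the volume. Assume (14) for the interior components $I_j$ of $\gamma$. In $\mathcal Z^\gamma$, fix the marks in $\Gamma$ and the $O(|\Gamma|)$ cells outside the sets $I_j^\circ$. Bound each interior sum by (14).

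The energies in the resulting exponent add up to $E_{V(\gamma)}(\tilde\rho)$, where $\tilde\rho$ has the minimizers inserted in the interiors. Apply Lemma 2 to $\tilde\rho$. Its outer part has energy at least $E_s(V(\gamma)|\omega)$. By (9), its inner part has energy at least $5^{-d}c$ per unmarked bad cell.

Marked cells cost $e^{-L}$ each, and there are at least $|\Gamma|/(2r+1)^d$ bad cells. This gains a factor $e^{-8\tau|\Gamma|}$. The error in (10) costs $e^{(4\tau+o(L))|\Gamma|}$, and all remaining factors are $e^{o(L)|\Gamma|}$. Hence

$$
\ln\mathcal Z^\gamma(\omega)\le p|V(\gamma)|-LE_s(V(\gamma)|\omega)-3\tau|\Gamma|.\tag{16}
$$

Since $\mathcal Z_0^\gamma\ge e^{-|\Gamma|}\mathcal Z'_s(V(\gamma)|\omega)$, Lemma 3 gives (15).

Call $\gamma$ *small* if $a_s\,{\rm diam}\,\Gamma\le\tau$, and *large* otherwise. We have $|V(\gamma)|\le|\Gamma|\,{\rm diam}\,\Gamma$. By (15), truncation affects neither small contours nor the contours inside them.

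In $\mathcal Z_s(V|\omega)$, fix those outermost contours $\gamma_i$ that are large, and put $V'=V\setminus\bigcup_iV(\gamma_i)$. Fix also the cells outside $V'^\circ$ and the $V(\gamma_i)^\circ$. Use (16) inside each $\gamma_i$. The sum over $V'$ is at most $\mathcal Z'_s$, to which (12) applies. The energies add up to that of a configuration in $\mathcal R_s$, hence to at least $E_s(V|\omega)$. So (14) holds provided that

$$
\sum_{\{\gamma_i\}}e^{-a_s|V'|}\prod_ie^{-2\tau|\Gamma_i|}\le1.\tag{17}
$$

For $a_s=0$ there are no large contours. Otherwise, scan $V$ in lexicographic order. The first unassigned cell either belongs to $V'$, with weight $e^{-a_s}$, or is the first cell of a large contour. The second alternative has total weight at most

$$
\sum_{j\ge\max(1,\tau/a_s)}C^je^{-2\tau j}\le1-e^{-a_s}.
$$

The weights at each step thus sum to at most 1, which proves (17). ∎

**4. The first-order line:** Call a label *stable* if $a_s=0$. At least one label is always stable. For a stable label, (15) shows that truncation has no effect. Hence $P=p_s$ up to a constant independent of $\lambda,\lambda'$.

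With boundary values $\rho^s$, a given outermost contour then has probability at most $e^{-\tau|\Gamma|}$. The mean densities are therefore within $\delta+o(1)$ of ideal. Now use (7) and $m_{st}\le1-m$. At points where $m$ exists, both $1-m$ and $m_{st}$ lie within $2\delta+o(1)$ of the minimum point of $f$ that belongs to $s$.

In case (II), choose $\delta\le\varepsilon/10$ such that the binary entropy $S_2(\delta)$ is at most $\varepsilon/10$. Then choose $b_0$ large, with $1-\Delta(b_0)\le\varepsilon/10$. We bound $p_s$ below by the ideal configuration, and above by counting:

$$
\begin{aligned}
\lambda=-\varepsilon:&\quad p_{\rm full}\le\tfrac n2\big[S_2(\delta)-\varepsilon(1-\delta)\big]+1<0\le p_{\rm empty},\\
\lambda=+\varepsilon:&\quad p_{\rm empty}\le n\big[S_2(\delta)+\varepsilon\delta\big]+1<\tfrac n2\varepsilon\le p_{\rm full}.
\end{aligned}
$$

For $4+\varepsilon\le b\le b_0$, use case (I) with $\lambda_0=0$ and a sufficiently small $\delta$. The minima are $\rho_\pm=(1\pm\Delta)/2$. The same two bounds give

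$$
p_\pm=\tfrac n2\lambda\rho_\pm+O(n|\lambda|\delta+\ln n),
$$

so $p_+-p_-$ changes sign between $\lambda=-n^{-1/2}$ and $\lambda=n^{-1/2}$.

In both cases, continuity gives a point $\lambda_1$ at which a dense and a dilute label are both stable. By (7), $m$ jumps there. Since $P$ is convex, no dense label can be stable below $\lambda_1$, and no dilute label above it. This gives the values stated in (a).

The point $\lambda_1$ is the unique minimizer of the convex function $P(\lambda,0)-n\lambda/4$. This function depends continuously on $b$, and hence so does $\lambda_1$. This proves (a).

**5. The two end points:** It remains to prove differentiability of $P$ in (c) and (d). If $s$ is stable on an open set of parameters, $\Psi$ is continuously differentiable there. To see this, note that $|\partial g_X|\le2g_X$. Given the cell values and the union $D$ of the marks, at most $|D|$ marks are indispensable for covering $D$. A mark $X$ is present but dispensable with probability at most $g_X$. The mean number of marks is thus at most $2|D|$, and

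$$
|\partial w|\le Cn|V(\gamma)|\,w .
$$

The cluster expansion can therefore be differentiated term by term. It suffices to check Dobrushin's criterion in $\mathcal R_s$.

For (c), use case (II). For $\lambda_1<\lambda\le1$ the full labels are stable, so $m_{st}\ge1-\varepsilon$. For $-1\le\lambda<\lambda_1$ only the empty label is stable, and by continuity it remains so for small $\lambda'$. In its ensemble, the conditional probability that a cell is occupied is at most

$$
Cnze^{b\delta}\le C'n^{1-(2+\varepsilon)(1/2-\delta)}.
$$

This tends to zero with $n$, because $\delta\le\varepsilon/10$. Dobrushin's criterion holds in the discrete metric, and so $m_{st}=0$.

For (d), $f$ has a single, non-degenerate absolute minimum at each point $(b,\lambda_0)$ in question, so case (I) applies. At $\lambda'=0$ the two labels are related by a translation, and both are stable for all $\lambda$ near $\lambda_0$.

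Without $\Psi$, the conditional law of a cell on the occupied sublattice is a binomial distribution restricted to the allowed window. Its parameter is $v+o(1)$, with $v$ as in Lemma 2. Its mean lies inside the window, at a distance of order $n$ from the ends. Its variance is therefore $n[v(1-v)+o(1)]$.

These laws increase stochastically with $\bar\rho$. Their Wasserstein distance in the metric $|N-N'|$ thus equals the difference of their means. Including $\Psi$, we obtain

$$
\sum_yc_{xy}\le\kappa+o(1)+Cne^{-\tau/2}<1.
$$

So $P$ is differentiable in $\lambda$, and by convexity $m$ is continuous. This completes the proof of the theorem. ∎

The attraction (5) is a correlation effect. An electron leaving one reversed spin and a hole leaving another save the energy $U$ when they meet on the same site. For non-flat bands, the count leading to (5) also produces a Pauli repulsion $4U^{-3}\sum_\sigma|[(t^\sigma)^2]_{ik}|^2$ between reversed spins. The choice (2) removes this repulsion by interference. The order of the transition thus depends on the band structure, and our result does not conflict with the strong-coupling result of Ref. [7].

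The proof also makes precise the role of coordination, which was stressed for FeBr$_2$ in Ref. [4]. On the high-field side of the line, at low temperatures, a cell holds about $ne^{-b/2}$ reversed spins. When this number is large, they keep the other sublattice empty although their density is small. This is the phase AF$_{\rm II}$.

The model was designed for the purpose, and the thresholds $n_0$ and $U_0$ are large and not explicit. The theorem does not decide the case of the half-elliptic band at intermediate $U$ studied in Ref. [6], nor that of FeBr$_2$. It covers temperatures $T\ge4T_0/M$. It locates the two end points asymptotically without resolving their immediate neighborhoods, and it does not determine the order of the transition from AF$_{\rm II}$ to the paramagnet.

In summary, a half-filled Hubbard model with finite-range hopping has a first-order metamagnetic line that enters the antiferromagnetic phase and ends there, in every dimension $d\ge2$. The transition field, the magnetization jump and both end-point temperatures have been determined asymptotically. A natural next question is how small the coordination number can be before the inner line disappears.
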